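# Regularized traces for distribution potentials and quadratic variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the first regularized trace formula from measures to potentials $q\in W_2^{-\lfloor n/2\rfloor}$, for the operators $(-i\,d/dx)^n+q$ with arbitrary Birkhoff regular boundary conditions. For even $n$, the nonlinear term is a universal multiple of the quadratic variation of the $(n/2)$-th primitive of $q$. For real $q$ satisfying a mild endpoint condition, the nonlinear part of the trace is Cesàro summable if and only if this quadratic variation exists. For $n=2$ we also find a new linear term, caused by a Coulomb singularity at the midpoint.

## 1. Introduction

Let $D=-i\partial$, $\partial=d/dx$, $n\ge2$ and $m=\lfloor n/2\rfloor$. Let $L_0$ be the operator $D^n$ on $[0,1]$ with normalized Birkhoff regular conditions [N, Ch. II, §4]
$$U_jy=(P_j(\partial)y)(0)+(Q_j(\partial)y)(1)=0,\qquad j=0,\dots,n-1.$$
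Let $d_j$ be the order of $U_j$, and let $a_j,b_j$ be the coefficients of degree $d_j$ in $P_j,Q_j$.

### 1.1. Known results

The regularized trace $\sum_k\big(\lambda_k(q)-\lambda_k(0)-\int q\big)$ was introduced by Gelfand and Levitan [GL]. Nazarov, Stolyarov and Zatitskiy [NSZ] computed it for all $n$ and all regular conditions, when $q\in L_1$ is sufficiently regular at the endpoints.

For $n=2$ and a measure $q$ with atoms $h_j$, Savchuk and Shkalikov [SS2] obtained the nonlinear term $-\frac18\sum h_j^2$ in the Dirichlet case. Galkovskii and Nazarov [GN1] extended this to all regular conditions, in the form
$$A_0q(0)+A_1q(1)-\tfrac18\sum h_j^2. \tag{1}$$
In [GN2] they settled the case of measures for $n\ge3$. There the trace is linear in $q$, and for even $n$ it contains a multiple of the atom at the midpoint. These are the strongest results I know, and all of them require $q$ to be a measure.

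### 1.2. Definitions

Let $\mathcal P$ be the set of complex distributions $q\in H^{-m}(\mathbb R)$ supported in $[0,1]$. Pairings $\langle\cdot,\cdot\rangle$ are bilinear.

A function $y$ is in the domain of $L_q$ if it has an $H^m$ extension $Y$ to a neighbourhood of $[0,1]$ with $D^nY+qY\in L_2$ and $U_jY=0$, the derivatives being taken at $0-$ and $1+$. We put $L_qy=(D^nY+qY)|_{(0,1)}$. For a measure without endpoint atoms this is the usual operator. For $n=2$ it is the operator defined by quasi-derivatives in [SS1].

Fix radii $R_\ell=\omega\ell+O(1)$, $\omega>0$, which for large $\ell$ stay uniformly away from the numbers $|\lambda_k(0)|^{1/n}$. Let $N_\ell$ be the rank of the Riesz projection of $L_0$ for the disc $|\lambda|<R_\ell^n$, and let $\Theta_\ell(x)$ be the diagonal of its kernel. Eigenvalues are ordered by modulus. By Lemma 3 below, $L_q$ also has $N_\ell$ eigenvalues in this disc for large $\ell$. Put
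$$S_\ell(q)=\sum_{k\le N_\ell}\big(\lambda_k(q)-\lambda_k(0)-\langle q,1\rangle\big),\qquad \Lambda_\ell(q)=\langle q,\Theta_\ell-N_\ell\rangle,\qquad X_\ell=S_\ell-\Lambda_\ell .$$
Thus $\Lambda_\ell$ is the linear part of the partial trace and $X_\ell$ is its nonlinear part.

For an integer $j\ge1$, the $(C,j)$ means of a sequence are
$$C^j_M(s)=\binom{M+j}{j}^{-1}\sum_{\ell=0}^M\binom{M-\ell+j-1}{j-1}s_\ell .$$
We say that $s_\ell\to s$ *strongly* if $M^{-1}\sum_{\ell\le M}|s_\ell-s|\to0$. This implies $(C,1)$ convergence.

Let $\sigma,\tilde\sigma\in L_{2,\rm loc}(\mathbb R)$ be the $m$-th primitives of $q$ vanishing for $x<0$ and for $x>1$, respectively. For even $n$ we impose the endpoint condition
$$\int_0^h|\sigma|^2dx+\int_{1-h}^1|\tilde\sigma|^2dx=o(h). \tag{2}$$
It holds, for example, if $\sigma$ is continuous at $0$ and $1$.

The *quadratic variation* of $\sigma$, a notion going back to Wiener (see also [RV]), is
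$$[\sigma]=\lim_{h\downarrow0}\frac1h\int_{-1}^2(\sigma(x+h)-\sigma(x))^2dx,$$
when this limit exists and is finite. Write $\sigma\in\mathcal B$ if $\int_{-1}^2|\sigma(x+h)-\sigma(x)|^2dx=O(h)$.

A function of bounded variation with jumps $h_j$ lies in $\mathcal B$ and has $[\sigma]=\sum h_j^2$. Indeed, the expression under the limit is then $\iint(1-|s-t|/h)_+\,d\sigma(s)d\sigma(t)$ when $d\sigma$ is supported in $[0,1]$.

**Remark 1.** If $\operatorname{Im}\sigma\in\mathcal B$ and $[\sigma]$ exists, then $\sigma\in\mathcal B$, as one sees by taking real parts. So when $\operatorname{Im}\sigma\in\mathcal B$, the Cauchy–Schwarz inequality shows that adding a locally absolutely continuous function to $\sigma$ changes neither the existence nor the value of $[\sigma]$.

### 1.3. New results

For even $n$ put
$$c_n=\frac1{2\pi^2}\int_{-1}^1\frac{(1-v)^{n-2}}{1-v^n}\log\frac1{|v|}\,dv .$$
In particular $c_2=c_4=\frac18$ and $c_6=\frac7{36}$.

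**Theorem 1.** *Let $q\in\mathcal P$. If $n$ is odd, then $X_\ell\to0$ strongly.*

*Let $n$ be even. Assume (2) and $\operatorname{Im}\sigma\in\mathcal B$; the latter holds for every real $q$ and every complex measure. Then the following are equivalent:*

1. *$X_\ell$ has a finite $(C,j)$ limit for some $j$;*
2. *$X_\ell$ converges strongly;*
3. *$[\sigma]$ exists.*

*The limit is then $-c_n[\sigma]$. Moreover, for each $j$ the means $C_M^j(X)$ are bounded if and only if $\sigma\in\mathcal B$.*

For $n=2$ we choose the radii and define three coefficients as follows.

* **Equal orders, $d_0=d_1=d$.** Put $R_\ell=\pi(\ell+\frac12)$, $A_0=A_1=(-1)^{d+1}/4$ and $A_{1/2}=0$.
* **Mixed orders, $d_0=0$, $d_1=1$.** Put
$$A_0=-A_1=\frac14\,\frac{a_1b_0-a_0b_1}{a_1b_0+a_0b_1},\qquad \cos\alpha=-\frac{a_0a_1+b_0b_1}{a_1b_0+a_0b_1},\quad 0\le\operatorname{Re}\alpha\le\pi .$$
Let $\alpha_N=\alpha$ for odd $N$ and $\alpha_N=\alpha-\pi$ for even $N$. Call $N\ge1$ *allowed* if $|\operatorname{Re}\alpha_N|<\pi$, and let $R_\ell$ run through the numbers $\pi N$ with $N$ allowed. Let $A_{1/2}$ be the average of $4A_0(-1)^N\alpha_N/\sin\alpha_N$ over the allowed parities. Values at $\alpha_N=0$ are taken by continuity.

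Thus the $S_\ell$ are the ordinary partial sums, except when $\operatorname{Re}\alpha\in\{0,\pi\}$. In that case the terms are taken in pairs.

**Theorem 2.** *Let $n=2$, $q\in\mathcal P$ and $\operatorname{Im}\sigma\in\mathcal B$. Normalize $\langle q,1\rangle=0$. Suppose that*
$$\sigma(x)=q_0x+o(x),\qquad \sigma(1-x)=-q_1x+o(x)\qquad(x\downarrow0).$$
*For mixed orders, suppose also that for some constants $\gamma,\gamma'$*
$$\int_0^h\Big|\tfrac12\big(\sigma(\tfrac12+s)+\sigma(\tfrac12-s)\big)-\gamma\log s-\gamma'\Big|\,ds=o(h). \tag{3}$$
*Then $S_\ell$ has a finite Cesàro limit of some order if and only if $[\sigma]$ exists. In that case*
$$\boxed{(C,2)\text{-}\lim S_\ell=A_0q_0+A_1q_1+A_{1/2}\,\gamma-\tfrac18[\sigma].} \tag{4}$$
*The limit also holds in the $(C,1)$ sense under the following additional assumptions: $q$ is a measure near $0$ and $1$ (and near $\frac12$ for mixed orders), and for $e=0,1$ the total variation of $q-q_e\,dx$ on $[0,1]\cap[e-h,e+h]$ is $o(h)$.*

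Every measure satisfies (3) with $\gamma=0$, and (4) then reduces to (1). Section 5 shows that $(C,2)$ cannot in general be replaced by $(C,1)$, even for $q\in L_1$, and that the pairing cannot be dropped. On these two points Theorem 2 corrects the statement in the arXiv text of [GN1].

A background potential $p\in L_1$, as allowed in [GN1], changes nothing. Theorem 1 for $p+q$ and for $p$, with Remark 1 and the linearity of $\Lambda_\ell$, gives the same conclusions for $S_\ell(p+q)-S_\ell(p)$.

**Theorem 3.** *Let $n\ge3$ and $R_{\ell+p}=R_\ell+2\pi$, where $p\in\{1,2\}$. Let $\mu$ be a complex measure on $[0,1]$. Let $\nu\in\mathcal P$ be supported in $(0,1)$, with $\langle\nu,1\rangle=0$ and $m$-th primitive $\sigma_\nu$.*

*If $n$ is odd, then $S_\ell(\mu+\nu)-S_\ell(\mu)\to0$ strongly.*

*If $n$ is even, $\frac12\notin\operatorname{supp}\nu$ and $\operatorname{Im}\sigma_\nu\in\mathcal B$, then this difference has a finite Cesàro limit of some order if and only if $[\sigma_\nu]$ exists. Its $(C,m)$ limit is then $-c_n[\sigma_\nu]$.*

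So beyond measures, the even-order formula of [GN2] acquires a nonlinear term. Unlike [NSZ, GN2], we do not include intermediate terms $p_k\partial^k$, $1\le k\le n-2$, in the operator.

The proofs expand a perturbation determinant and estimate it in Hilbert–Schmidt norm, in the spirit of Killip, Vişan and Zhang [KVZ]. The main additional ingredients are an averaged estimate valid up to the real axis (Lemma 2) and the nonvanishing of a Mellin transform (Lemma 4).

## 2. The trace expansion

Let $\lambda$ be nonreal with $|\lambda|=R^n$, $R\ge1$. Put
$$\theta=|\operatorname{Im}\lambda|/|\lambda|,\qquad \eta=1+R\theta,\qquad w(\xi)=(R+|\xi|)^{n-1}\big(\eta+\big||\xi|-R\big|\big).$$
Let $H_\pm$ be $H^{\pm n/2}(\mathbb R)$ with the norm $\|f\|_\pm^2=\frac1{2\pi}\int w^{\pm1}|\hat f|^2d\xi$, where $\hat f(\xi)=\langle f,e^{-i\xi x}\rangle$. Constants $C,c>0$ do not depend on $\lambda$. We ignore finitely many $\ell$ whenever convenient.

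The space $C_c^\infty(0,1)$ is dense among the elements of $H^{-s}(\mathbb R)$ supported in $[0,1]$: contract towards $\frac12$ and mollify. In particular, $qY$ depends only on $Y|_{[0,1]}$.

### 2.1. The Green function

Let $g$ be the function with $\hat g(\xi)=(\xi^n-\lambda)^{-1}$, and let $\zeta_1,\dots,\zeta_n$ be the roots of $\zeta^n=\lambda$. On each half-line, $g$ is a sum of the decaying exponentials $e^{i\zeta_jx}$ with coefficients $\pm i/(n\zeta_j^{n-1})$.

Put $e_\zeta(x)=e^{i\zeta x}$ if $\operatorname{Im}\zeta>0$, and $e_\zeta(x)=e^{i\zeta(x-1)}$ if $\operatorname{Im}\zeta<0$. The matrix $(R^{-d_i}U_ie_{\zeta_j})$ has bounded entries. For regular conditions and $R=R_\ell$, its determinant is bounded away from zero ([N, Ch. II, §4], [NSZ, §2.2]). By Cramer's rule, the Green function of $L_0-\lambda$ is therefore
$$G(x,s,\lambda)=g(x-s)+R^{1-n}\sum_{j,k}\beta_{jk}(\lambda)\,e_{\zeta_j}(x)e_{-\zeta_k}(s),\qquad|\beta_{jk}|\le C. \tag{5}$$

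Fix $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. Fix a smooth $\chi_+$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put $\tilde g=\chi g$, and for $\operatorname{Im}\zeta>0$ put
$$\tilde e_\zeta(x)=e^{i\zeta x}\chi(x)\chi_+\big((1+\operatorname{Im}\zeta)x\big),\qquad\tilde e_{-\zeta}(x)=\tilde e_\zeta(1-x).$$
Substituting these functions in (5) gives an operator $\tilde G=\tilde g+\Gamma$ on the line. Here $\tilde g$ acts by convolution and $\Gamma$ has finite rank.

**Lemma 1.** *For $R=R_\ell$ we have $\|\tilde e_{\pm\zeta_j}\|_+^2\le CR^{n-1}$, and the operators $\tilde g,\Gamma:H_-\to H_+$ have norm at most $C$. If $\psi\in H_-$ is supported in $[0,1]$, then $Y=\tilde G\psi$ satisfies $(D^n-\lambda)Y=\psi$ near $[0,1]$ and $U_jY=0$.*

*Proof.* Off the origin, $|g^{(k)}|\le CR^{k+1-n}$. Hence $\|\tilde g\|_{L_1}\le CR^{1-n}$, and $(D^n-\lambda)\tilde g$ is a measure of mass at most $C$. So the Fourier transform of $\tilde g$ is bounded by
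$$C/(R^{n-1}+|\xi^n-\lambda|)\le C/w(\xi).$$

Let $\zeta=\pm\zeta_j$ have $\operatorname{Im}\zeta>0$, and put $t=1+\operatorname{Im}\zeta$. Then $\tilde e_\zeta(x)=e^{ix\operatorname{Re}\zeta}f(tx)$, with $f$ in a fixed bounded subset of the Schwartz space. We have $\eta\le nt$, $t\le2R$ and $R-|\operatorname{Re}\zeta|\le t$. Therefore
$$w(\xi)\le CR^{n-1}t\,(1+|\xi-\operatorname{Re}\zeta|/t)^n .$$
This gives the bound for $\tilde e_\zeta$. Reflection covers $\operatorname{Im}\zeta<0$, and the bound for $\Gamma$ follows.

The differential equation holds because all cutoffs equal $1$ near the relevant sets. The outer boundary values of $Y$ are linear combinations of the numbers $\langle\psi,e^{-i\zeta_kx}\rangle$, so they depend continuously on $\psi$. Thus $U_jY=0$ follows by density from the case $\psi\in C_c^\infty(0,1)$. ∎

### 2.2. Hilbert–Schmidt estimates

Let $\varepsilon(\lambda)$ be the Hilbert–Schmidt norm of multiplication by $q$ from $H_+$ to $H_-$. Put
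$$E(T)=T\int_{\mathbb R}\frac{|\hat q(\tau)|^2}{T^n+|\tau|^n}\,d\tau,\qquad E^*(T)=\sup_{1\le t\le T}E(t).$$
The values of $E$ at comparable arguments are comparable, and the same holds for $E^*$.

**Lemma 2.** *Let $0<\delta\le1$.*

*(a) $\sup_{|\lambda|=R^n}\varepsilon(\lambda)\to0$ as $R\to\infty$.*

*(b) If $\theta\ge\delta$, then $R^n\varepsilon^2\le C_\delta E(R)$.*

*(c) With $C$ independent of $\delta$,*
$$\frac1M\sum_{\ell\le M}\int_{|\lambda|=R_\ell^n,\ \theta\le\delta}\varepsilon^2\,|d\lambda|\le C\delta^{1/2}E^*(M).$$

*Proof.* We have
$$\varepsilon^2=\frac1{4\pi^2}\int|\hat q(\tau)|^2W(\tau)\,d\tau,\qquad W(\tau)=\int\frac{d\xi}{w(\xi)w(\xi+\tau)}.$$
Note that $1/w(\xi)\le R^{1-n}\eta^{-1/4}\sum_\pm(1+|\xi\pm R|)^{-3/4}$. The convolution of $(1+|\xi|)^{-3/4}$ with itself is $O((1+|\tau|)^{-1/2})$. Hence
$$W(\tau)\le CR^{2-2n}\eta^{-1/2}\Big[(1+|\tau|)^{-1/2}+\big(1+\big||\tau|-2R\big|\big)^{-1/2}\Big]. \tag{6}$$
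If $|\tau|\ge4R$, one of $w(\xi)$, $w(\xi+\tau)$ is at least $c|\tau|^n$. Also $\int d\xi/w\le CR^{1-n}\log(2+R/\eta)$. Hence
$$W(\tau)\le CR^{1-n}(R/\eta)^{1/2}|\tau|^{-n},\qquad|\tau|\ge4R. \tag{7}$$

Since $\int_{|\tau|\le4R}|\hat q|^2=o(R^n)$ and $\eta\ge1$, these bounds give (a).

If $\theta\ge\delta$, then $w\ge c_\delta(R+|\xi|)^n$. So $W\le C_\delta R^{1-n}(R+|\tau|)^{-n}$, which gives (b).

For (c), use $\int_{|\tau|\le\rho}|\hat q|^2\le2\rho^{n-1}E(\rho)$. Summing over dyadic $\rho$ gives
$$\int_{|\tau|\le8T}|\hat q|^2(1+|\tau|)^{-1/2}d\tau\le CT^{n-3/2}E^*(T).$$
Fix $\arg\lambda$ and sum over $R_\ell\in[T,2T]$. The sum of the square brackets in (6) is at most $C\big(T(1+|\tau|)^{-1/2}+T^{1/2}\big)$. Use (6) for $|\tau|\le8T$, (7) for $|\tau|>8T$, and $\eta\ge T\theta$. This yields
$$\sum_{T\le R_\ell\le2T}R_\ell^n\varepsilon^2\le C\theta^{-1/2}\,T E^*(T).$$
Now integrate in $\arg\lambda$ and sum over dyadic $T\le CM$. ∎

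**Lemma 3.** *The operator $L_q$ has compact resolvent. For large $\ell$ it has $N_\ell$ eigenvalues in $|\lambda|<R_\ell^n$, and*
$$X_\ell=\frac1{2\pi i}\oint_{|\lambda|=R_\ell^n}\sum_{k\ge2}\frac{(-1)^k}{k}\operatorname{tr}(q\tilde G)^k\,d\lambda, \tag{8}$$
*where the traces are taken in $H_-$.*

*Proof.* By Lemmas 1 and 2(a), $\|q\tilde G\|_{HS}\le C\varepsilon\le\frac14$ for large $\ell$. For $\varphi\in L_2(0,1)$, Lemma 1 shows that the restriction of $\tilde G(1+q\tilde G)^{-1}\varphi$ solves $(L_q-\lambda)y=\varphi$.

Suppose $(L_q-\lambda)y=0$. Subtracting an $H^n$ function that vanishes on $[0,1]$, we may assume that the extension satisfies $(D^n+q-\lambda)Y=0$ near $[0,1]$. Then $Y+\tilde GqY$ solves the homogeneous problem for $L_0-\lambda$, so it vanishes near $[0,1]$. Hence $(1+q\tilde G)qY=0$, so $qY=0$ and $y=0$.

Thus the formula above gives the resolvent. It is compact and uniformly bounded on the nonreal part of the circle. Consequently the two real points of the circle also lie in the resolvent set.

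First let $q\in C_c^\infty(0,1)$. The perturbation determinant $d(\lambda)=\det(1+q(L_0-\lambda)^{-1})$ is meromorphic. Its order at a point is the difference of the algebraic multiplicities for $L_q$ and $L_0$ [GK, Ch. IV, §3].

The operators $q(L_0-\lambda)^{-1}$ and $q\tilde G$ are the two products of $q\tilde G:H_-\to L_2(0,1)$ with the inclusion $L_2(0,1)\to H_-$. So they have the same nonzero eigenvalues with multiplicities, and by Lidskii's theorem their $k$-th powers have equal traces for $k\ge2$. The power series for $\log d$ therefore converges and is single-valued on the circle. This proves that the eigenvalue counts agree.

The difference of the eigenvalue sums is
$$\frac1{2\pi i}\oint\lambda\,\frac{d'(\lambda)}{d(\lambda)}\,d\lambda=-\frac1{2\pi i}\oint\log d(\lambda)\,d\lambda .$$
The first term of the series contributes $\langle q,\Theta_\ell\rangle$, and the remaining terms give (8).

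For general $q$, fix $\ell$ and approximate $q$ in $H^{-m}$ by functions in $C_c^\infty(0,1)$. By (6) and (7), the operators $q\tilde G$ converge in Hilbert–Schmidt norm, uniformly on the circle. The resolvents and the finite-rank Riesz projections then converge in norm. So the count and (8) pass to the limit. ∎

## 3. Proof of Theorem 1

By Lemma 2(a) and (c), the terms $k\ge3$ in (8) have mean absolute value $o(1+E^*(M))$ over $\ell\le M$. By (c), the part $\theta<\delta$ of the term $k=2$ has mean absolute value at most $C\delta^{1/2}E^*(M)$.

If $n$ is odd, then $q\in H^{-(n-1)/2}$, and dominated convergence gives $E(R)\to0$. By Lemma 2(b), the part $\theta\ge\delta$ also tends to zero. Letting $\delta\to0$ proves the assertion for odd $n$.

From now on $n=2m$.

### Step 1. Removing the boundary conditions

Let $\theta\ge\delta$, and let $u=\tilde e_{\zeta_j}$ with $\operatorname{Im}\zeta_j>0$. We have
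$$qu=\sum_{k=0}^m(-1)^k\binom mk(\sigma u^{(k)})^{(m-k)}.$$
Since $w\ge c_\delta(R+|\xi|)^n$, condition (2) gives
$$\|qu\|_-^2\le C_\delta\sum_kR^{-2k}\|\sigma u^{(k)}\|_{L_2}^2\le C_\delta\int_0^3|\sigma|^2e^{-c_\delta Rx}dx=o(R^{-1}).$$
For $\operatorname{Im}\zeta_j<0$ the same argument applies with $\tilde\sigma$. Hence $\|q\Gamma\|_{HS}^2=o(R^{-n})$. By Lemma 2(b),
$$R^n\big|\operatorname{tr}(q\tilde G)^2-\operatorname{tr}(q\tilde g)^2\big|=o(1)\,E(R)^{1/2}.$$

Also $q\tilde gq=qgq$, so cyclicity gives $\operatorname{tr}(q\tilde g)^2=\operatorname{tr}(qg)^2$. For all $R\ge1$ define
$$Z_\delta(R)=-\frac1{4\pi i}\int_{|\lambda|=R^n,\ \theta\ge\delta}\operatorname{tr}(qg)^2\,d\lambda .$$
We have proved that, for each fixed $\delta$,
$$\frac1M\sum_{\ell\le M}|X_\ell+Z_\delta(R_\ell)|\le\big(C\delta^{1/2}+o(1)\big)\big(1+E^*(M)\big). \tag{9}$$

### Step 2. The quadratic kernel

In the Fourier representation,
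$$\operatorname{tr}(qg)^2=\frac1{4\pi^2}\int\hat q(\tau)\hat q(-\tau)I_\lambda(\tau)\,d\tau,\qquad I_\lambda(\tau)=\int\frac{d\xi}{(\xi^n-\lambda)((\xi+\tau)^n-\lambda)} .$$
Put $F(\tau)=\tau^{2-n}\hat q(\tau)\hat q(-\tau)$. Since $I_\lambda$ is even, scaling gives
$$Z_\delta(R)=\int_0^\infty F(\tau)\,k_\delta\Big(\frac\tau R\Big)\frac{d\tau}\tau,\qquad k_\delta(u)=-\frac{u^{n-1}}{8\pi^3i}\int_{|\lambda|=1,\ \theta\ge\delta}I_\lambda(u)\,d\lambda. \tag{10}$$
For $\delta>0$, the kernel $k_\delta$ is continuous and $|k_\delta(u)|\le C_\delta\min(u^{n-1},u^{-1})$. As $\hat q$ is locally bounded, the range $\tau<1$ contributes $O_\delta(R^{1-n})$ to (10).

For $|\lambda|=1$ we have $|\xi^n-\lambda|\ge c(1+|\xi|)^{n-1}(\theta+||\xi|-1|)$. Repeat the proofs of (6) and (7), using $(\theta+|a|)^{-1}\le\theta^{-1/4}|a|^{-3/4}$. This gives $u^{n-1}|I_\lambda(u)|\le C\theta^{-1/2}\Omega(u)$, even with absolute values inside the integral, where
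$$\Omega(u)=u^{1/2}+u|u-2|^{-1/2}\quad(u\le4),\qquad\Omega(u)=u^{-1}\quad(u>4).$$
Thus $k_0(u)$ is defined for $u\ne2$, and
$$|k_0|\le C\Omega,\qquad|k_\delta-k_0|\le C\delta^{1/2}\Omega. \tag{11}$$

We compute $k_0$ by Fubini's theorem and residues. Only those $\xi$ contribute for which exactly one of $\xi$, $\xi+u$ lies in $(-1,1)$. The symmetry $\xi\mapsto-\xi-u$, followed by the substitution $\xi=u(p-1)/2$, gives
$$k_0(u)=\frac{u^{n-1}}{2\pi^2}\int_{|\xi|<1<\xi+u}\frac{d\xi}{(\xi+u)^n-\xi^n}=\frac{2^{n-2}}{\pi^2}\,\Phi(2/u),$$
where
$$\Phi(a)=\int_{|1-a|}^{1+a}\frac{dp}{\Pi(p)},\qquad\Pi(p)=(p+1)^n-(p-1)^n .$$
In particular $k_0(u)\ge c\min(u^{n-1},u^{-1})$. The substitution $v=(p-1)/(p+1)$ gives
$$\int_0^\infty k_0(u)\frac{du}u=\frac{2^{n-2}}{\pi^2}\int_0^\infty\log\Big|\frac{p+1}{p-1}\Big|\frac{dp}{\Pi(p)}=c_n. \tag{12}$$

**Lemma 4.** *For every real $t$, $\ \int_0^\infty k_0(u)u^{it}\,du/u\ne0$.*

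*Proof.* Let $\phi=1/\Pi$. For $p>0$ both $\Pi$ and $\Pi'$ are positive. Direct calculation gives
$$(n-1)\Pi'^2-n\Pi\Pi''=4n^2(n-1)(p^2-1)^{n-2}\ge0,$$
$$(p+1)\Pi'-(n-1)\Pi=(p+1)^n-n(p+1)(p-1)^{n-1}+(n-1)(p-1)^n\ge0 .$$
The second inequality is the convexity of $x^n$. Consequently
$$\frac{\phi''}{|\phi'|}=\frac{2\Pi'^2-\Pi\Pi''}{\Pi\Pi'}\ge\frac{\Pi'}\Pi\ge\frac{n-1}{p+1}.$$
For $n=2$ we have the better identity $\phi''/|\phi'|=2/p$. In either case, $a\phi''(p)\ge|\phi'(p)|$ whenever $a\ge1$ and $0<p\le a+1$. It follows that
$$(a\partial_a)^2\Phi=a\int_{a-1}^{a+1}(\phi'+a\phi'')\,dp\ge0\qquad(a>1),$$
$$(a\partial_a)^2\Phi=a\big(\phi(1+a)+\phi(1-a)\big)+a^2\big(\phi'(1+a)-\phi'(1-a)\big)>0\qquad(a<1).$$

So $f(x)=\Phi(e^x)+\Phi(e^{-x})$ has $f''>0$ on $(0,\infty)$. At zero, $f=O(|\log x|)$ and $f'=O(1/x)$. At infinity both decay exponentially. As in Pólya's criterion, two integrations by parts give, for $t\neq0$,
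$$\operatorname{Re}\int_0^\infty\Phi(a)a^{it}\frac{da}a=\int_0^\infty f(x)\cos tx\,dx=\frac1{t^2}\int_0^\infty(1-\cos tx)f''(x)\,dx>0 .$$
The case $t=0$ is (12). ∎

### Step 3. Asymptotics of the Cesàro means

Fix $j$ and put
$$K(u)=\int_0^1j(1-s)^{j-1}k_0(u/s)\,ds=u\int_u^\infty j(1-u/v)^{j-1}k_0(v)\frac{dv}{v^2}.$$
This function is continuous. Since $\int_0^1\Omega(u/s)\,ds\le C\min(u^{1/2},u^{-1})$, we have
$$c\min(u^{n-1},u^{-1})\le K(u)\le C\min(u^{1/2},u^{-1}). \tag{13}$$
The Mellin transform of $K$ at $it$ is that of $k_0$ multiplied by $j!/((1+it)\cdots(j+it))$. So it never vanishes, and it equals $c_n$ at $t=0$.

We claim that, with $T=\omega M$,
$$C_M^j(X)=-\int_1^\infty F(\tau)K\Big(\frac\tau T\Big)\frac{d\tau}\tau+o\big(1+E^*(M)\big). \tag{14}$$

The Cesàro weights are $\frac jM(1-\frac\ell M)^{j-1}+O(M^{-2})$. So we may replace $X_\ell$ by $-Z_\delta(R_\ell)$, with the error in (9).

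The function $\operatorname{tr}(qg)^2$ is analytic in nonreal $\lambda$. By Lemma 2(b) it is $O_\delta(R^{-n}E(R))$ for $\theta\ge\delta/2$. Cauchy's estimate gives $|Z_\delta(R)|+R|Z_\delta'(R)|\le C_\delta E(R)$. Hence the Cesàro mean of $Z_\delta(R_\ell)$ is a Riemann sum, equal to
$$\int_0^1j(1-s)^{j-1}\int_1^\infty F(\tau)k_\delta\Big(\frac\tau{sT}\Big)\frac{d\tau}\tau\,ds+O_\delta\Big((1+E^*(M))\frac{\log M}M\Big).$$

By (11) and a dyadic decomposition, replacing $k_\delta$ by $k_0$ costs at most
$$C\delta^{1/2}\int_1^\infty|F(\tau)|\min\big((\tau/T)^{1/2},T/\tau\big)\frac{d\tau}\tau\le C\delta^{1/2}E^*(M). \tag{15}$$
Since $\delta$ is arbitrary, (14) follows.

### Step 4. The Tauberian argument

Multiply $\sigma$ by a smooth cutoff equal to $1$ on $[-2,3]$. The $m$-th derivative of the product is $q$ plus a test function. Plancherel's theorem then gives
$$\frac1h\int_{-1}^2(\sigma(x+h)-\sigma(x))^2dx=\int_1^\infty F(\tau)k_*(h\tau)\frac{d\tau}\tau+O(h),\qquad k_*(u)=\frac{4\sin^2(u/2)}{\pi u}. \tag{16}$$
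The Mellin transform of $k_*$ at $it$ is $\frac{2\,\Gamma(it)\sin(i\pi t/2)}{\pi(1-it)}$, where $\Gamma$ now denotes Euler's function. It never vanishes, and it equals $1$ at $t=0$.

Apply (16) to $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$. It shows that $\sigma\in\mathcal B$ exactly when $\rho^{1-n}\int_{\rho\le|\tau|\le2\rho}|\hat q|^2d\tau$ is bounded for $\rho\ge1$. This is equivalent to the boundedness of $E$ on $[1,\infty)$.

If $E$ is bounded, then the means are bounded by (14). Conversely, suppose that the means are bounded. We have
$$\operatorname{Re}F=\tau^{2-n}\big(|\widehat{\operatorname{Re}q}|^2-|\widehat{\operatorname{Im}q}|^2\big),$$
and $E$ is the sum of the corresponding quantities for $\operatorname{Re}q$ and $\operatorname{Im}q$. By (13), (15) and $\operatorname{Im}\sigma\in\mathcal B$, the real part of the integral in (14) is at least $cE(M)-C$. Hence $E(M)\le C+o(E^*(M))$, and so $E$ is bounded. This proves the last assertion of the theorem.

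Together with Remark 1, it shows that each of conditions 1–3 makes $E$ bounded. The measure $d\varrho=F(\tau)\mathbf 1_{\tau>1}\,d\tau/\tau$ then satisfies $\sup_T|\varrho|([T,2T])<\infty$. For such measures we use Wiener's second Tauberian theorem [W]:

> Let $\mathcal W$ be the class of continuous $k$ on $(0,\infty)$ with $\sum_{i\in\mathbb Z}\max_{[2^i,2^{i+1}]}|k|<\infty$. Suppose that $\int k(\tau/T)\,d\varrho\to V\int k(u)\,du/u$ as $T\to\infty$, for one $k\in\mathcal W$ whose Mellin transform has no zeros on the imaginary axis. Then the same relation holds for every $k\in\mathcal W$.

The kernels $K$, $k_*$ and $k_\delta$ with $\delta>0$ lie in $\mathcal W$.

If condition 1 holds, apply the theorem to $K$, using (14). By (16) we obtain condition 3.

If condition 3 holds, apply it to $k_*$. Then (10) gives $Z_\delta(R)\to[\sigma]\int k_\delta\,du/u$. By (9), (11) and (12),
$$\limsup_{M\to\infty}\frac1M\sum_{\ell\le M}\big|X_\ell+c_n[\sigma]\big|\le C\delta^{1/2}.$$
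Letting $\delta\to0$ gives condition 2 with the stated limit. Finally, condition 2 implies condition 1. ∎

## 4. The linear term

We need three elementary facts.

**(I) Interlacing.** If the even and odd subsequences have $(C,j)$ limits, then the whole sequence is $(C,j)$ convergent to their average. To see this, compare coefficients in $f(x^2)(1-x)^{-j}=(1+x)^jf(x^2)(1-x^2)^{-j}$, where $f$ is the generating function of a subsequence.

**(II) Localization.** If $\rho\in H^{-m}$ has compact support disjoint from $\frac{2\pi}b\mathbb Z$, then $\langle\rho,e^{ib\ell x}\rangle\to0$ in the $(C,m)$ sense. Indeed, $\rho=(1-e^{-ibx})^m\rho_1$ with $\rho_1\in H^{-m}$ compactly supported. So the sequence is the $m$-th backward difference of $\langle\rho_1,e^{ib\ell x}\rangle$, which is $o(\ell^m)$ by the Riemann–Lebesgue lemma.

**(III) Kernel bounds.** Let $s_M^j(x)$ be the $(C,j)$ mean of $\sin((a+b\ell)x)$, with $b\in\{2\pi,4\pi\}$. For $|x|\le\frac18$,
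$$|s^1_M(x)/x|+|s^2_M(x)/x|+|(s_M^2)'(x)|\le\frac{CM}{(1+M|x|)^2}. \tag{17}$$
This is clear for $M|x|\le1$. Otherwise put $v=e^{ibx}$ and use the fact that the $(C,1)$ and $(C,2)$ means of $v^\ell$ are
$$\frac{1-v^{M+1}}{(M+1)(1-v)}\qquad\text{and}\qquad\frac2{(M+2)(1-v)}-\frac{2v(1-v^{M+1})}{(M+1)(M+2)(1-v)^2}.$$
The right side of (17) has integral tending to zero against any finite positive measure whose mass on $[-h,h]$ is $o(h)$.

### Proof of Theorem 2

Here $\sigma=\tilde\sigma$ is supported in $[0,1]$, and (2) holds. By Theorem 1 it suffices to show that $\Lambda_\ell\to A_0q_0+A_1q_1+A_{1/2}\gamma$ in the stated senses.

**Reduction to an explicit kernel.** Write $\lambda=z^2$ with $\operatorname{Im}z>0$, so that $g(x)=\frac i{2z}e^{iz|x|}$. Let $P_\pm,Q_\pm$ be the columns $(P_j(\pm iz))_j$ and $(Q_j(\pm iz))_j$. Put $\Delta=\det(P_++e^{iz}Q_+,\ e^{iz}P_-+Q_-)$. By Cramer's rule, up to a term independent of $x$,
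$$G(x,x,z^2)=\frac i{2z}\big(r_0e^{2izx}+r_1e^{2iz(1-x)}\big),\qquad r_0=-\frac{\det(P_-,Q_-)}\Delta,\quad r_1=-\frac{\det(P_+,Q_+)}\Delta .$$
Therefore
$$\Lambda_\ell=-\frac1{2\pi}\int\big\langle q,\ r_0e^{2izx}+r_1e^{2iz(1-x)}\big\rangle\,dz,$$
where the integral runs over the upper semicircle from $R=R_\ell$ to $-R$.

After division by $z^{d_0+d_1}$, the numerators and $\Delta$ are polynomials in $1/z$ and $e^{iz}$, and the denominator is bounded away from zero. Taking leading coefficients gives, for $e=0,1$ and some constants $\kappa_e$,
$$r_e=\frac{4A_e}{\Delta_0}+\frac1z\Big(\kappa_e+O\big(|e^{iz}|+R^{-1}\big)\Big).$$
Here $\Delta_0=1-e^{2iz}$ for equal orders, and $\Delta_0=1-2e^{iz}\cos\alpha+e^{2iz}$ for mixed orders.

The $1/z$ terms contribute $o(1)$. Indeed, $z^{-1}\langle q,e^{2izx}\rangle=-2i\int\sigma e^{2izx}dx$ tends to zero uniformly on the semicircle, while the $O$-term has bounded integral. The constant $\kappa_0$ gives a multiple of $\int_0^1x^{-1}\sigma(x)\sin2Rx\,dx$, which tends to zero because $\sigma/x\in L_1$. The other endpoint is symmetric.

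The main integrand, before pairing with $q$, is
$$4iA_0\frac{\cos z(2x-1)}{\sin z}\qquad\text{or}\qquad4iA_0\frac{\sin z(2x-1)}{\cos z-\cos\alpha},$$
respectively. It is odd in $z$, so its integral is $\pi i$ times the sum of its residues in $|z|<R$. In the mixed case, for large $N$, the poles are $\pm(\alpha_N+\pi k)$ with $k=1-N,3-N,\dots,N-1$. Summing the residues gives $\Lambda_\ell=\langle q,J_R\rangle+o(1)$, where
$$J_R(x)=2A_0\frac{\sin2Rx}{\sin\pi x}\qquad\text{or}\qquad J_R(x)=4A_0\,\frac{\sin(\alpha_N(1-2x))}{\sin\alpha_N}\,\frac{\sin2Rx}{\sin2\pi x}. \tag{18}$$
The case $\alpha_N=0$ follows by continuity.

By (I) we may fix the parity of $N$. Then $2R$ runs through a progression with step $b=2\pi$ for equal orders and $b=4\pi$ for mixed orders. Split $J_R$ by smooth symmetric cutoffs supported within $\frac18$ of $0$, of $1$ and, for mixed orders, of $\frac12$. By (II), the remaining part has $(C,1)$ limit zero.

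**The endpoints.** The part near $0$ is $\varphi(x)\sin(2Rx)/x$, where $\varphi$ is smooth, independent of $R$, and $\varphi(0)=2A_0/\pi$. Write $\sigma=q_0x+\rho(x)$ for $x>0$. The first summand contributes
$$q_0\int_0^{1/8}\varphi(x)\frac{\sin2Rx}x\,dx\to A_0q_0 .$$
The $(C,2)$ mean of the second contribution is $-\int\rho\,(\varphi s_M^2/x)'dx$. It tends to zero by (17), since $\rho(x)/x\to0$.

Under the additional assumptions, the $(C,1)$ mean of this contribution is $\int(\varphi s^1_M/x)\,d\rho$, which also tends to zero by (17). By the symmetry of (18), the point $1$ contributes $A_1q_1$.

**The midpoint.** Put $s=x-\frac12$. The part near $\frac12$ is $\varphi(s)\sin2Rs$, where $\varphi$ is smooth and even, and
$$\pi\varphi(0)=4A_0(-1)^N\alpha_N/\sin\alpha_N .$$
This test function is odd, so only the even part of $\sigma$ matters. Write that part as $\gamma\log|s|+\gamma'+\rho(s)$. The first two summands contribute
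$$\gamma\int\varphi(s)\frac{\sin2Rs}s\,ds\to\pi\gamma\varphi(0).$$
The $(C,2)$ mean of the rest is $-\int\rho\,(\varphi s^2_M)'ds$, which tends to zero by (3) and (17).

If $q$ is a measure near $\frac12$, then $\gamma=0$. The $(C,1)$ limit of the midpoint part is then zero, because $s_M^1\to0$ pointwise and boundedly.

Averaging over the allowed parities completes the proof. ∎

### Proof of Theorem 3

For even $n\ge4$, the $m$-th primitives of $\mu$ are locally Lipschitz. So both $\mu$ and $\mu+\nu$ satisfy (2). By Theorem 1 and Remark 1, it suffices to prove that $\Lambda_\ell(\nu)\to0$, in the ordinary sense for odd $n$ and in the $(C,m)$ sense for even $n$. By (I) we may take $R_\ell=R_0+2\pi\ell$.

Insert (5) into $\Lambda_\ell(\nu)=-\frac1{2\pi i}\oint\langle\nu,G(x,x,\lambda)\rangle\,d\lambda$. The term $g(0)$ and the terms with $j=k$ are constant in $x$, so they contribute nothing.

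On $\operatorname{supp}\nu$, a term with $j\ne k$ and its derivatives are exponentially small, unless both $\zeta_j$ and $\zeta_k$ lie within the angle $\pi/(4n)$ of the real axis. For odd $n$ this cannot happen, which settles that case.

For even $n$ the two roots must be $\pm z$, with $\operatorname{Im}z>0$. There remain integrals
$$\int r(z)\langle\nu,e^{2izx}\rangle\,dz \tag{19}$$
over arcs of $|z|=R_\ell$ starting at $\pm R_\ell$, with $r$ bounded. There are also integrals with $1-x$ in place of $x$, which are treated identically.

For $\nu\in C_c^\infty(0,1)$ these integrals tend to zero. Multiplying $\sigma_\nu$ by a cutoff equal to $1$ near $\operatorname{supp}\nu$, we may therefore assume that $\nu=v^{(m)}$, where $v\in L_2$ has compact support in $(0,1)\setminus\{\frac12\}$.

Dropping exponentially small entries in Cramer's rule gives $r(z)=\beta(1/z,e^{iz})+O(e^{-cR})$. Here $\beta$ is a quotient of polynomials whose denominator is bounded away from zero on the arcs.

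The part $\operatorname{Im}z>R^{1/3}$ of (19) is negligible. The rest of the arc lies within $R^{-1/3}$ of the line $z=\pm R_\ell+iy$, so the denominator stays bounded away from zero between them. As in [GN2], we move the contour to that line.

On the line, $e^{iz}=e^{\pm iR_0-y}$ does not depend on $\ell$. Taylor's formula in $1/z$ gives
$$\beta=\sum_{k<m}\beta_k(y)z^{-k}+O(|z|^{-m}),$$
with each $\beta_k$ bounded on $[0,\infty)$. Also $\langle\nu,e^{2izx}\rangle=(-2iz)^k\langle v^{(m-k)},e^{2izx}\rangle$ for $0\le k\le m$.

The remainder contributes $o(1)$, by the Riemann–Lebesgue lemma and dominated convergence. Up to $o(1)$, the $k$-th term is a constant multiple of
$$\big\langle\varphi_kv^{(m-k)},e^{\pm4\pi i\ell x}\big\rangle,\qquad\varphi_k(x)=e^{\pm2iR_0x}\int_0^\infty\beta_k(y)e^{-2yx}dy .$$
Since $\varphi_k$ is smooth on $(0,1)$, fact (II) shows that its $(C,m)$ limit is zero. ∎

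## 5. Examples and sharpness

**White noise.** Let $n=2$ and $q=dB/dx$ on $[0,1]$, where $B$ is standard Brownian motion. The expression defining $[\sigma]$ has mean $1+o(1)$ and variance $O(h)$. By the Borel–Cantelli lemma it tends to $1$ almost surely along $h=k^{-2}$. Hölder continuity of order $2/5$ extends this to all $h\downarrow0$. For Dirichlet conditions, Theorem 1 gives almost surely
$$(C,1)\text{-}\sum_{k\ge1}\Big(\lambda_k-\pi^2k^2-2\int_0^1\sin^2(\pi kx)\,dB(x)\Big)=-\frac18,$$
although $\sigma$ has no jumps.

**A Coulomb singularity.** Let $n=2$ and $q=\gamma\,\mathrm{p.v.}\,(x-\frac12)^{-1}$ on $[0,1]$. Then $[\sigma]=\gamma^2\int_{\mathbb R}\log^2|1+1/t|\,dt=\pi^2\gamma^2$. By (4), the trace is
$$(2A_1-2A_0+A_{1/2})\gamma-\pi^2\gamma^2/8 .$$

**Fourth order.** Let $n=4$, and let $x_j$ be finitely many distinct points of $(0,1)\setminus\{\frac12\}$. By Theorem 3, adding $\sum h_j\delta'(x-x_j)$ to a measure changes the $(C,2)$ trace by $-\frac18\sum h_j^2$, for all regular boundary conditions.

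**Condition (2) cannot be omitted.** For $n=2$, Dirichlet conditions and $q=\delta(x)$, we have $L_q=L_0$ and $X_\ell=0$, while $[\sigma]=1$.

**Differentiability at the endpoints does not give $(C,1)$ summability.** Take $n=2$ and Dirichlet conditions. Consider the Banach space of absolutely continuous $\sigma$ that vanish on $[\frac14,1]$ and satisfy $\sigma(x)=o(x)$, with norm $\|\sigma'\|_{L_1}+\sup|\sigma(x)|/x$. Formula (18) is exact for these conditions, and it gives
$$C^1_{M-1}(\Lambda)=\int_0^1\sigma(x)\Big(\frac{\sin^2\pi Mx}{2M\sin^2\pi x}\Big)'dx .$$
For large perfect squares $M$, the functions $x\sin(2\pi Mx)\mathbf 1_{[0,M^{-1/2}]}$ have bounded norms. On them this functional equals $\frac1{8\pi}\log M+O(1)$. By the uniform boundedness principle, the means are unbounded for some $\sigma$ in the space. Since $X_\ell\to0$ strongly, the $(C,1)$ means of $S_\ell(\sigma')$ are unbounded too.

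**The pairing cannot be dropped.** Take $n=2$, periodic conditions and $q=\delta(x-\frac13)-1$. The eigenvalues near $(2\pi k)^2$ are $(2\pi k)^2-1$ and $(2\pi k)^2+1+o(1)$. By Theorem 2 the paired series has $(C,1)$ sum $-\frac18$. By (I), the unpaired series has $(C,1)$ sum $-\frac58$.
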